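\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\round}[1]{\lfloor#1\rfloor}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cT{{\mathcal T}}
\newcommand\bE{{\mathbb E}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\rd{{\mathrm d}}
\newcommand\fm{{\mathfrak m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[The diffusion limit for quasistatic expanding maps]
{A short proof of the diffusion limit for quasistatic expanding maps}
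\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dobbs and Stenlund
that Birkhoff sums of slowly changing expanding circle maps fluctuate like a
diffusion. It rests on one estimate: the logarithm of the exponential moment
of a sum of small centered observables is half the variance, up to a cubic
error. This yields both tightness and the finite-dimensional distributions.
The proof covers all absolutely continuous initial measures and all admissible
centerings. It also shows that the theorem needs neither H\"older continuity
of the limit curve nor a rate of convergence to that curve.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns limit laws for dynamical systems whose rule of evolution
changes with time. Its aim is to derive one such law directly from loss of
memory and Taylor's formula.

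\subsection{Motivation and main idea}
Dobbs and Stenlund~\cite{DS} introduced \emph{quasistatic dynamical systems}
to model a system driven very slowly by its surroundings. Such a system is a
triangular array of maps $T_{n,k}$ for which $T_{n,\round{nt}}$ converges
pointwise in $t\in[0,1]$ to a piecewise continuous curve of maps $\gamma_t$.
Their main theorem treats expanding circle maps. It says that the centered and
rescaled Birkhoff sums converge to a diffusion, whose variance grows at
time~$t$ at the rate given by the central limit theorem for the single
map~$\gamma_t$.

The limit is a Gaussian process, and a centered Gaussian variable $S$
satisfies $\log\bE[e^S]=\frac12\bE[S^2]$. We prove this identity, with a small
error, for weighted Birkhoff sums. The point is that the transfer operator
improves the regularity of a density by a definite margin. One can spend the
margin on subtracting a constant, which gives loss of memory. One can also
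spend it on multiplying by a real exponential weight, which keeps the weighted
densities bounded. Two applications of loss of memory then give the identity.

\subsection{Preceding literature}
The proof in~\cite{DS} obtains tightness from multiple correlation bounds and
identifies the limit through a martingale problem. This involves conditioning
on dynamical partitions, densities with jumps, and perturbation estimates for
transfer operators. Lepp\"anen~\cite{Lep} followed the same approach for
intermittent maps. Hella~\cite{Hella} used Stein's method to get rates for the
one-time marginals, and Stenlund~\cite{Ste} proved almost sure convergence of
the time averages.

There are also several general methods for limit theorems with varying maps.
Martingale approximation~\cite{CR,KKM2,LW} calls for control of a quadratic
variation and a martingale limit theorem. The block method of~\cite{FW} uses a
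functional correlation bound and a maximal inequality. Sequential versions of
the Nagaev--Guivarc'h method~\cite{GH} use complex Perron--Frobenius theorems
or complex cones~\cite{Haf,DH,DL}. These methods reach further than ours, for
instance to convergence rates or slowly growing variances. We need none of
their results.

Our key estimate, Proposition~\ref{prop:laplace}, is closest to the expansions
of characteristic functions in~\cite{Haf,DH,DL}, and several of our
ingredients are known. The proof of Lemma~\ref{lem:memory} is the usual
coupling of densities~\cite{Sulku,DS}, in the one-step form of~\cite{KKM1}.
That real weights preserve classes of regular densities is classical in
thermodynamic formalism; see~\cite{DSL} for weighted standard pairs in
fast--slow systems. The first-order term in~\eqref{eq:second} is, up to
normalization, the corrector of the martingale method in~\cite{CR}. We pass to
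general initial measures by $L^1$ approximation, as in~\cite{DS}. The
contribution of this paper is the direct proof of
Proposition~\ref{prop:laplace}, the reduction of the whole theorem to it, and
the resulting removal of the regularity assumptions.

\subsection{How the paper is organized}
Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the
statements, and Sections~\ref{sec:overview} and~\ref{sec:notation} the plan
and the notation. The main theorem is proved in Sections~\ref{sec:prelimI},
\ref{sec:prelimII}, \ref{sec:regular} and~\ref{sec:finish}. The remaining
sections recover the companion results of~\cite{DS} and prove the
generalizations.

\section{The model}\label{sec:model}

Let $\bS=\bR/\bZ$, with distance $d$ and Lebesgue measure $\fm$. Given
$\lambda>1$ and $A_*>0$, let $\cM$ consist of the $C^2$ maps $T:\bS\to\bS$
with $T'\ge\lambda$ and $|T''|\le A_*$. We use the metric
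\[
d_{C^1}(T,\tilde T)=\sup_x d(Tx,\tilde Tx)+\|T'-\tilde T'\|_\infty .
\]
The data of the model are a curve $\gamma:[0,1]\to\cM$, H\"older continuous
with exponent $\eta\in(0,1)$, and maps $T_{n,k}\in\cM$, $0\le k\le n$, with
\begin{equation}\label{eq:rate}
\sup_{n\ge1}\,n^\eta\sup_{0\le t\le1}d_{C^1}(T_{n,\round{nt}},\gamma_t)<\infty .
\end{equation}
Thus $d_{C^1}(T_{n,k},\gamma_t)$ is at most a constant times
$n^{-\eta}+|k/n-t|^\eta$. For the two main theorems we need only the following
consequence: for almost every $t\in(0,1)$,
\begin{equation}\label{eq:freeze}
\lim_{n\to\infty}T_{n,\round{nt}+j}=\gamma_t
\qquad\text{for every fixed }j\in\bZ .
\end{equation}
Each $\gamma_t$ has a unique absolutely continuous invariant probability
measure $\hat\mu_t$, with density $\hat\rho_t$. A proof is included in
Section~\ref{sec:prelimII}.

\section{Results}\label{sec:results}

Throughout, $f:\bS\to\bR$ is Lipschitz continuous. Put $f_{n,0}=f$,
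\[
f_{n,k}=f\circ T_{n,k}\circ\dots\circ T_{n,1},\qquad
\zeta_n(t)=\int_0^t f_{n,\round{ns}}\,\rd s,\qquad
\zeta(t)=\int_0^t\hat\mu_s(f)\,\rd s .
\]
When the initial point $x\in\bS$ is drawn from a probability measure $\mu$,
the path $\zeta_n$ becomes a random element of $C^0([0,1],\bR)$. Convergence
of processes always refers to this space, with the uniform norm.

\subsection{The mean}
The first result is~\cite[Theorem~3.1]{DS}.

\begin{thm}\label{thm:mean}
The quantity $\hat\mu_t(f)$ depends continuously on $t$. Under every
absolutely continuous $\mu$, the process $\zeta_n$ converges to $\zeta$ in
probability, and hence in law.
\end{thm}

\subsection{Fluctuations about the mean}

\begin{defn}
A sequence of functions $c_n:\bS\times[0,1]\to\bR$ is an \emph{admissible}
centering for $\mu$ if each $c_n$ defines a random element of
$C^0([0,1],\bR)$ under $\mu$, and
\[
n^{\frac12}\sup_{t\in[0,1]}|c_n(t)-\fm(\zeta_n(t))|\to0
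\quad\text{in $\mu$-probability.}
\]
\end{defn}

Examples are supplied by the next lemma, which is~\cite[Lemma~3.5]{DS}.

\begin{lem}\label{lem:admissible}
Let $\nu$ be an absolutely continuous probability measure.
\begin{itemize}
\item[(i)] If $\nu$ has a Lipschitz density, $c_n(t)=\nu(\zeta_n(t))$ is
admissible.
\item[(ii)] If $\eta>\frac12$, then $c_n(t)=\zeta(t)$ is admissible.
\item[(iii)] In all cases, $\nu(\zeta_n(t))\to\zeta(t)$ uniformly in $t$.
\end{itemize}
\end{lem}

Define
\begin{equation}\label{eq:sigma}
\chi_n=n^{\frac12}(\zeta_n-c_n),\qquad
\hat\sigma_t^2(f)=\lim_{N\to\infty}\frac1N\,
\hat\mu_t\biggl[\Bigl(\sum_{k=0}^{N-1}
\bigl(f\circ\gamma_t^k-\hat\mu_t(f)\bigr)\Bigr)^2\biggr].
\end{equation}
The main theorem is~\cite[Theorem~3.6]{DS}.

\begin{thm}\label{thm:main}
The quantity $\hat\sigma_t^2(f)$ depends continuously on $t$. For every
absolutely continuous $\mu$ and every centering admissible for $\mu$, the
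process $\chi_n$ converges in law to the It\^o integral
\[
\chi(t)=\int_0^t\hat\sigma_s(f)\,\rd W_s ,
\]
where $W$ is a standard Brownian motion.
\end{thm}

\subsection{Generalizations}
The next two theorems contain~\cite[Theorems~3.9 and~3.10]{DS}. The second
goes further: it applies to every quasistatic system of maps in~$\cM$.

\begin{thm}\label{thm:vector}
The results above hold for Lipschitz $f:\bS\to\bR^d$. In this case the square
in~\eqref{eq:sigma} is a tensor square, $\hat\sigma_t(f)$ is the nonnegative
square root of the resulting matrix, and $W$ is $d$-dimensional.
\end{thm}

\begin{thm}\label{thm:general}
Assume only that $\gamma:[0,1]\to\cM$ is piecewise continuous and that
$T_{n,\round{nt}}\to\gamma_t$ for almost every $t$. Then
Theorems~\ref{thm:mean} and~\ref{thm:main} hold, with continuity asserted at
the continuity points of $\gamma$, and so do parts (i) and (iii) of
Lemma~\ref{lem:admissible}. Part (ii) holds if $\gamma$ is piecewise H\"older
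with exponent $\eta>\frac12$ and \eqref{eq:rate} is satisfied; times within
$1/n$ of an endpoint of a piece may be omitted from~\eqref{eq:rate}. All of
this also holds for vector-valued $f$.
\end{thm}

\section{Overview of proofs}\label{sec:overview}

Section~\ref{sec:prelimI} proves loss of memory and the exponential moment
estimate for an arbitrary sequence of maps in $\cM$. Slow variation enters in
Section~\ref{sec:prelimII}, where it identifies the limits of means and
covariances. In Section~\ref{sec:fluct} we integrate step functions against
the fluctuation process and apply the estimate. Normalized indicators of
intervals give tightness, and fixed step functions give the finite-dimensional
distributions.

From probability theory we use three textbook facts; see~\cite{Kal}, and
\cite{Cur} for the first half of (P2).
\begin{itemize}
\item[(P1)] (Kolmogorov, Prohorov.) Continuous processes $Y_n$ on $[0,1]$ with
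$Y_n(0)=0$ and $\bE|Y_n(t)-Y_n(s)|^4\le C|t-s|^2$ for all $n,s,t$ form a tight
sequence. A tight sequence converges in law to a continuous process $Y$ if its
finite-dimensional distributions converge to those of $Y$.
\item[(P2)] (Curtiss, Cram\'er--Wold.) If $v\ge0$ and
$\bE[e^{\theta Z_n}]\to e^{\theta^2v/2}$ for all $\theta\in\bR$, then $Z_n$
converges in law to $\cN(0,v)$. Random vectors converge in law to a random
vector if all linear combinations of the coordinates do.
\item[(P3)] (Slutsky.) If $Y_n\to Y$ in law and
$\|\tilde Y_n-Y_n\|_\infty\to0$ in probability, then $\tilde Y_n\to Y$ in law.
\end{itemize}

\section{Notation and definitions}\label{sec:notation}

For Lipschitz functions on $\bS$ we write $\|h\|=\|h\|_\infty+\Lip(h)$, so
that $\|gh\|\le\|g\|\|h\|$. Applied to such a function, the symbol $O(\cdot)$
refers to this norm. The constants $C$, and those implied by $O(\cdot)$,
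depend only on $\lambda$ and $A_*$ unless we say otherwise. After rescaling,
we may assume $\|f\|\le\frac12$.

The transfer operator $\cL_Th(x)=\sum_{Ty=x}h(y)/T'(y)$ is positive, does not
increase the $L^1$ norm, and satisfies
\begin{equation}\label{eq:duality}
\fm(\cL_Th)=\fm(h),\qquad \cL_T(g\circ T\cdot h)=g\,\cL_Th .
\end{equation}

\begin{defn}
For $b>0$, let $\cD_b$ be the set of positive probability densities $\psi$ on
$\bS$ with $\Lip(\log\psi)\le b$. Equivalently, $\psi$ is Lipschitz and
$|\psi'|\le b\psi$ almost everywhere.
\end{defn}

A continuous probability density takes the value $1$, so
\begin{equation}\label{eq:bounds}
e^{-b}\le\psi\le e^b\quad\text{and}\quad\|\psi\|\le(1+b)e^b,
\qquad\psi\in\cD_b .
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:span}
\fm(h)=0\ \text{ and }\ \|h\|\le\tfrac12\quad\Longrightarrow\quad 1+h\in\cD_1 .
\end{equation}
Let $L$ be the smallest number $\ge1$ with $\lambda^{-1}(L+1)+A_*\le L$.

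\section{Preliminaries I: memory loss and exponential moments}
\label{sec:prelimI}

In this section $T_1,T_2,\ldots\in\cM$ are arbitrary and $\mu$ has density
$\rho\in\cD_L$. We write
\[
\cT_k=T_k\circ\dots\circ T_1,\qquad \cL_k=\cL_{T_k},\qquad
\cL_{j\to k}=\cL_k\cdots\cL_{j+1},\qquad \rho_k=\cL_{0\to k}\rho ,
\]
empty compositions being the identity.

\begin{lem}\label{lem:margin}
For every $T\in\cM$ we have $\cL_T\cD_{L+1}\subset\cD_L$. In particular,
$\rho_k\in\cD_L$ for all~$k$.
\end{lem}

\begin{proof}
If $\psi\in\cD_{L+1}$, then $\cL_T\psi$ is a positive Lipschitz probability
density. Differentiating along the inverse branches gives, almost everywhere,
\begin{equation}\label{eq:derivative}
(\cL_T\psi)'=\cL_T\Bigl(\frac{\psi'}{T'}-\frac{\psi\,T''}{(T')^2}\Bigr).
\end{equation}
Hence $|(\cL_T\psi)'|\le(\lambda^{-1}(L+1)+A_*)\,\cL_T\psi\le L\,\cL_T\psi$.
\end{proof}

\begin{lem}\label{lem:memory}
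There is $\vartheta\in(0,1)$, depending only on $L$, such that
\[
\|\cL_{j\to k}h\|\le C\vartheta^{k-j}\|h\|
\]
whenever $j\le k$, $h$ is Lipschitz and $\fm(h)=0$.
\end{lem}

\begin{proof}
Let $\delta=e^{-L}/(L+1)$ and $\vartheta=1-\delta$. If $\varphi\in\cD_L$, then
$\varphi\ge(L+1)\delta$, so
\[
|\varphi'|\le L\varphi\le(L+1)(\varphi-\delta).
\]
Thus $\cD_L\subset\delta+\vartheta\cD_{L+1}$. By Lemma~\ref{lem:margin}, every
$\cL_T$ therefore maps the set of differences
$B=\{\psi-\tilde\psi:\psi,\tilde\psi\in\cD_{L+1}\}$ into $\vartheta B$. The
set $B$ is bounded in norm by~\eqref{eq:bounds}. By~\eqref{eq:span}, it
contains every $h$ with $\fm(h)=0$ and $\|h\|\le\frac12$. The claim follows by
iteration and scaling.
\end{proof}

In particular, if $g,h$ are Lipschitz, $\fm(g\rho_j)=0$ and $j\le k$, then
\eqref{eq:duality} gives
\begin{equation}\label{eq:cov}
\mu(g\circ\cT_j\cdot h\circ\cT_k)=\fm\bigl(h\,\cL_{j\to k}(g\rho_j)\bigr)
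=O\bigl(\vartheta^{k-j}\|g\|\|h\|\bigr).
\end{equation}
We come to the key estimate.

\begin{prop}\label{prop:laplace}
Let $g_0,\dots,g_{n-1}:\bS\to\bR$ be Lipschitz, with $\fm(g_k\rho_k)=0$. Put
\[
S=\sum_{k<n}g_k\circ\cT_k,\qquad \ve=\max_{k<n}\|g_k\|,\qquad
\Gamma=\sum_{k<n}\|g_k\| .
\]
If $\ve\le1$, then
\begin{align}
\log\mu(e^S)&=O(\ve\Gamma),\label{eq:crude}\\
\log\mu(e^S)&=\tfrac12\mu(S^2)+O(\ve^2\Gamma).\label{eq:fine}
\end{align}
\end{prop}

\begin{proof}
Write $X_k=g_k\circ\cT_k$. Define probability densities $\psi_k$ and numbers
$z_k\in[e^{-\ve},e^\ve]$ by
\[
\psi_0=\rho,\qquad z_k=\fm(e^{g_k}\psi_k),\qquad
\psi_{k+1}=\cL_{k+1}(z_k^{-1}e^{g_k}\psi_k).
\]
By~\eqref{eq:duality} and induction,
$\cL_{0\to k}(e^{X_0+\dots+X_{k-1}}\rho)=z_0\cdots z_{k-1}\psi_k$. Integrating
this for $k=n$ gives
\[
\log\mu(e^S)=\sum_{k<n}\log z_k .
\]
If $\psi_k\in\cD_L$, then $z_k^{-1}e^{g_k}\psi_k\in\cD_{L+1}$, because
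$\Lip(g_k)\le1$. By Lemma~\ref{lem:margin}, all $\psi_k$ therefore lie in
$\cD_L$, and $\|\psi_k\|\le C$. Since $\fm(g_k\rho_k)=0$, Taylor's formula
yields
\begin{equation}\label{eq:taylor}
z_k-1=\fm\bigl(g_k(\psi_k-\rho_k)\bigr)+\tfrac12\fm(g_k^2\psi_k)+O(\|g_k\|^3).
\end{equation}
Let $u_k=(z_k^{-1}e^{g_k}-1)\psi_k$. Then $\fm(u_k)=0$ and
$\psi_{k+1}=\cL_{k+1}(\psi_k+u_k)$, so that
\begin{equation}\label{eq:duhamel}
\psi_k-\rho_k=\sum_{j<k}\cL_{j\to k}u_j .
\end{equation}
We apply Lemma~\ref{lem:memory} to this identity twice.

\smallskip
\noindent\emph{First order.} Since $u_j=O(\ve)$, we get
$\psi_k-\rho_k=O(\ve)$. By~\eqref{eq:taylor}, $z_k-1=O(\ve\|g_k\|)$. As
$z_k\ge e^{-1}$, this proves~\eqref{eq:crude}, and it also gives
$\log z_k=z_k-1+O(\ve^2\|g_k\|)$.

\smallskip
\noindent\emph{Second order.} We now know that $z_j^{-1}=1+O(\ve^2)$ and
$\psi_j=\rho_j+O(\ve)$. Together with $e^{g_j}=1+g_j+O(\ve^2)$, this shows
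that $u_j-g_j\rho_j=O(\ve^2)$. This difference has zero integral, so
\eqref{eq:duhamel} and Lemma~\ref{lem:memory} give
\begin{equation}\label{eq:second}
\psi_k-\rho_k=\sum_{j<k}\cL_{j\to k}(g_j\rho_j)+O(\ve^2).
\end{equation}
Insert~\eqref{eq:second} in the first term on the right of~\eqref{eq:taylor},
and $\psi_k=\rho_k+O(\ve)$ in the second. By the identity in~\eqref{eq:cov},
\[
\log z_k=\sum_{j<k}\mu(X_jX_k)+\tfrac12\mu(X_k^2)+O(\ve^2\|g_k\|).
\]
Summing over $k$ proves~\eqref{eq:fine}.
\end{proof}

\section{Preliminaries II: limits of means and covariances}
\label{sec:prelimII}

By Lemma~\ref{lem:memory} with $h=\cL_{\gamma_t}1-1$, the densities
$\cL_{\gamma_t}^k1$ form a Cauchy sequence. Their limit
$\hat\rho_t\in\cD_L$ is invariant. The same lemma gives
$\cL_{\gamma_t}^kh\to\fm(h)\hat\rho_t$ in $L^1$ for Lipschitz $h$, and hence
for all $h\in L^1$. So there is no other invariant probability density.

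Let $\phi$ be continuous and $0\le K\le k$. In the setting of
Section~\ref{sec:prelimI}, Lemma~\ref{lem:memory} with $h=\rho_{k-K}-1$ gives
\begin{equation}\label{eq:window}
\bigl|\fm(\phi\rho_k)-\fm(\phi\circ T_k\circ\dots\circ T_{k-K+1})\bigr|
\le C\vartheta^K\|\phi\|_\infty .
\end{equation}
For the constant sequence $\gamma_t$ and $\rho=\hat\rho_t$, this reads
\begin{equation}\label{eq:window2}
|\hat\mu_t(\phi)-\fm(\phi\circ\gamma_t^K)|\le C\vartheta^K\|\phi\|_\infty .
\end{equation}
These bounds reduce the next two lemmas to the fact that a composition of a
fixed number of continuous maps of $\bS$ depends continuously on its factors,
in the uniform topology.

\begin{lem}\label{lem:sigma}
Let $r_t(j)=\hat\mu_t(f\cdot f\circ\gamma_t^j)-\hat\mu_t(f)^2$. The limit
in~\eqref{eq:sigma} exists, is bounded in $t$, and equals
\begin{equation}\label{eq:GK}
\hat\sigma_t^2(f)=r_t(0)+2\sum_{j\ge1}r_t(j).
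\end{equation}
Both $\hat\mu_t(f)$ and $\hat\sigma_t^2(f)$ are continuous wherever $\gamma$
is.
\end{lem}

\begin{proof}
By~\eqref{eq:cov}, $|r_t(j)|\le C\vartheta^j$. The expression under the limit
in~\eqref{eq:sigma} equals $r_t(0)+2\sum_{0<j<N}(1-j/N)\,r_t(j)$. This
gives~\eqref{eq:GK}, and the series converges uniformly in~$t$.
By~\eqref{eq:window2}, $\hat\mu_t(f)$ and each $r_t(j)$ are uniform limits, as
$K\to\infty$, of functions of $t$ that are continuous wherever $\gamma$ is.
\end{proof}

We now return to the array. For $\mu$ with density $\rho\in\cD_L$, let
$\rho_{n,k}$ be the density $\rho_k$ of the $n$th row, and put
$\bar f_{n,k}=f_{n,k}-\mu(f_{n,k})$.

\begin{lem}\label{lem:local}
Let $\rho\in\cD_L$ and let $t\in(0,1)$ satisfy~\eqref{eq:freeze}. Write
$k=\round{nt}$. For every fixed $j\ge0$, as $n\to\infty$,
\[
\mu(f_{n,k+j})\to\hat\mu_t(f)\qquad\text{and}\qquad
\mu(\bar f_{n,k}\bar f_{n,k+j})\to r_t(j).
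\]
\end{lem}

\begin{proof}
Let continuous functions $\phi_n$ converge uniformly to $\phi$. For fixed $K$,
\eqref{eq:freeze} shows that
$\phi_n\circ T_{n,k}\circ\dots\circ T_{n,k-K+1}\to\phi\circ\gamma_t^K$
uniformly. By~\eqref{eq:window} and~\eqref{eq:window2},
\[
\limsup_{n\to\infty}|\fm(\phi_n\rho_{n,k})-\hat\mu_t(\phi)|
\le C\vartheta^K\|\phi\|_\infty .
\]
Since $K$ is arbitrary, $\fm(\phi_n\rho_{n,k})\to\hat\mu_t(\phi)$. Apply this
to $\phi_n=f\circ T_{n,k+j}\circ\dots\circ T_{n,k+1}$, which tends to
$f\circ\gamma_t^j$, and then to $f\phi_n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

Continuity was shown in Lemma~\ref{lem:sigma}. By Lemma~\ref{lem:local} and
bounded convergence, $\fm(\zeta_n(t))\to\zeta(t)$. By~\eqref{eq:cov}, the
variance of $\zeta_n(t)$ under $\fm$ is $O(n^{-1})$. Hence
$\zeta_n(t)\to\zeta(t)$ in $\fm$-probability for each $t$. All the paths are
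$1$-Lipschitz, so approximation by a finite grid of times gives
$\sup_t|\zeta_n(t)-\zeta(t)|\to0$ in $\fm$-probability. Convergence in
probability passes to every $\mu\ll\fm$. \qed

\section{Proofs of Theorem~\ref{thm:main} and Lemma~\ref{lem:admissible}}
\label{sec:fluct}

\subsection{Regular initial densities}\label{sec:regular}

\begin{prop}\label{prop:regular}
If $\mu$ has density $\rho\in\cD_L$, then
$\xi_n=n^{\frac12}(\zeta_n-\mu(\zeta_n))$ converges in law to $\chi$
under~$\mu$.
\end{prop}

\begin{proof}
Let $a:[0,1]\to\bR$ be a step function, and let $a_{n,k}$ be its average over
$[\frac kn,\frac{k+1}n]$. Then
\[
I_n(a):=\int_0^1a\,\rd\xi_n=n^{-\frac12}\sum_{k<n}a_{n,k}\bar f_{n,k}
\]
is the sum $S$ of Proposition~\ref{prop:laplace} for the $n$th row, with
$g_k=n^{-\frac12}a_{n,k}(f-\mu(f_{n,k}))$. Since $\|f\|\le\frac12$,
\begin{equation}\label{eq:sizes}
\ve\le n^{-\frac12}\|a\|_\infty,\qquad\Gamma\le n^{\frac12}\|a\|_{L^1}.
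\end{equation}

\smallskip
\noindent\emph{Tightness.} For $s<t$, take $a=(t-s)^{-\frac12}1_{[s,t]}$. Then
$\ve^2\le\ve\Gamma\le\|a\|_\infty\|a\|_{L^1}=1$. So \eqref{eq:crude}, applied
to $a$ and $-a$, gives $\mu(e^{\pm I_n(a)})\le C$ for every $n$. As
$y^4\le12(e^y+e^{-y})$,
\[
\mu\bigl(|\xi_n(t)-\xi_n(s)|^4\bigr)=(t-s)^2\mu\bigl(I_n(a)^4\bigr)\le C(t-s)^2 .
\]
By (P1), the sequence $(\xi_n)$ is tight.

\smallskip
\noindent\emph{Finite-dimensional distributions.} Fix any step function $a$.
Writing $k=\round{nt}$ inside the integral,
\[
\mu\bigl(I_n(a)^2\bigr)=\int_0^1\Bigl[a_{n,k}^2\,\mu(\bar f_{n,k}^2)
+2\sum_{0<j<n-k}a_{n,k}\,a_{n,k+j}\,\mu(\bar f_{n,k}\bar f_{n,k+j})\Bigr]\rd t .
\]
For $j\ge0$, the product $a_{n,k}a_{n,k+j}\,\mu(\bar f_{n,k}\bar f_{n,k+j})$
is bounded by $C\|a\|_\infty^2\vartheta^j$, by~\eqref{eq:cov}. For almost
every $t$ it tends to $a(t)^2r_t(j)$, by Lemma~\ref{lem:local}. Dominated
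convergence and~\eqref{eq:GK} give
\[
\mu\bigl(I_n(a)^2\bigr)\to v(a):=\int_0^1a(t)^2\,\hat\sigma_t^2(f)\,\rd t .
\]
By~\eqref{eq:sizes}, $\ve\to0$ and $\ve^2\Gamma\to0$. Hence \eqref{eq:fine}
gives $\mu(e^{I_n(a)})\to e^{v(a)/2}$. Replacing $a$ by $\theta a$ and using
(P2), we see that $I_n(a)$ converges in law to $\cN(0,v(a))$. This is the law
of $\int_0^1a\,\rd\chi$, because $\hat\sigma_t(f)$ is deterministic. For
$a=\sum_i\theta_i1_{[0,t_i]}$, it follows that $\sum_i\theta_i\xi_n(t_i)$
converges in law to $\sum_i\theta_i\chi(t_i)$. Now (P2) and (P1) finish the
proof.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}\label{sec:finish}
Continuity was shown in Lemma~\ref{lem:sigma}. If a probability measure $\nu$
has a Lipschitz density $\psi$, then Lemma~\ref{lem:memory} with $h=\psi-1$
gives
\begin{equation}\label{eq:centering}
n^{\frac12}\sup_t|\nu(\zeta_n(t))-\fm(\zeta_n(t))|
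\le n^{-\frac12}\sum_{k<n}|\nu(f_{n,k})-\fm(f_{n,k})|
\le Cn^{-\frac12}\|\psi-1\| .
\end{equation}
Let $\chi_n^\fm=n^{\frac12}(\zeta_n-\fm(\zeta_n))$. By
Proposition~\ref{prop:regular}, \eqref{eq:centering} and (P3),
$\chi_n^\fm\to\chi$ in law whenever the initial density lies in $\cD_L$.

Let $F$ be a bounded continuous function on $C^0([0,1],\bR)$. The linear
functionals
\[
\Lambda_n(\psi)=\fm\bigl[\bigl(F(\chi_n^\fm)-\bE[F(\chi)]\bigr)\psi\bigr]
\]
are uniformly bounded on $L^1$, and they tend to zero at each $\psi\in\cD_L$.
By~\eqref{eq:span}, the linear span of $\cD_L$ contains all Lipschitz
functions, so it is dense in $L^1$. Therefore $\Lambda_n(\psi)\to0$ for every
$\psi\in L^1$. That is, $\chi_n^\fm\to\chi$ in law under every absolutely
continuous $\mu$.

Finally, admissibility says that $\sup_t|\chi_n(t)-\chi_n^\fm(t)|\to0$ in
$\mu$-probability. By (P3), $\chi_n\to\chi$ in law. \qed

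\subsection{Proof of Lemma~\ref{lem:admissible}}\label{sec:admissible}
Part (i) is~\eqref{eq:centering}. Part (iii) follows from
Theorem~\ref{thm:mean} by bounded convergence. Part (ii) is the only statement
that needs the rate~\eqref{eq:rate}. We first show that
\begin{equation}\label{eq:pert}
\|(\cL_{\tilde T}-\cL_T)\psi\|_{L^1}\le C\,d_{C^1}(T,\tilde T),
\qquad T,\tilde T\in\cM,\ \psi\in\cD_L .
\end{equation}
The left side is at most $2$, so we may assume $d_{C^1}(T,\tilde T)<\frac12$.
Then $\tilde T=T+w$ for a $C^2$ function $w:\bS\to\bR$ with
$\|w\|=d_{C^1}(T,\tilde T)$, and $T+sw\in\cM$ for $s\in[0,1]$. For
$\phi\in C^1$, \eqref{eq:duality} and integration by parts give
\[
\frac{\rd}{\rd s}\,\fm\bigl(\phi\circ(T+sw)\cdot\psi\bigr)
=\fm\bigl(\phi'\,\cL_{T+sw}(w\psi)\bigr)
=-\fm\bigl(\phi\,(\cL_{T+sw}(w\psi))'\bigr).
\]
Formula~\eqref{eq:derivative} holds for all Lipschitz functions, so this is
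$O(\|\phi\|_\infty\|w\|)$. Integrating in $s$ and taking the supremum over
$|\phi|\le1$ proves~\eqref{eq:pert}.

Now take $\rho=1$, $K=\lceil\log n/|\log\vartheta|\rceil$, $t\ge K/n$ and
$k=\round{nt}$. In the notation of Section~\ref{sec:prelimI} for the $n$th
row, the invariance of $\hat\rho_t$ gives
\[
\rho_k-\hat\rho_t=\cL_{k-K\to k}(\rho_{k-K}-\hat\rho_t)
+\sum_{k-K<j\le k}\cL_{j\to k}(\cL_j-\cL_{\gamma_t})\hat\rho_t .
\]
Let the constants now depend on $\gamma$ and the array as well. In $L^1$, the
first term is $O(n^{-1})$ by Lemma~\ref{lem:memory}. Each summand is
$O((K/n)^\eta)$ by~\eqref{eq:pert}, \eqref{eq:rate} and the H\"older
continuity of $\gamma$. Hence
\[
\sup_t|\fm(\zeta_n(t))-\zeta(t)|
\le\int_0^1\|\rho_{n,\round{nt}}-\hat\rho_t\|_{L^1}\,\rd t
=O\bigl(Kn^{-1}+K^{1+\eta}n^{-\eta}\bigr),
\]
which is $o(n^{-\frac12})$ when $\eta>\frac12$. \qed

\section{Proofs of the generalizations}

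\subsection{Proof of Theorem~\ref{thm:vector}}
Theorem~\ref{thm:mean}, Lemma~\ref{lem:admissible} and the tightness of
$(\xi_n)$ follow coordinate by coordinate. By Lemma~\ref{lem:sigma} and
polarization, the matrix $\hat\sigma_t^2(f)$ exists, is continuous wherever
$\gamma$ is, and satisfies
$y\cdot\hat\sigma_t^2(f)y=\hat\sigma_t^2(y\cdot f)$ for $y\in\bR^d$.

For the finite-dimensional distributions, let the step function $a$ take
values in $\bR^d$, and put $g_k=n^{-\frac12}a_{n,k}\cdot(f-\mu(f_{n,k}))$.
Again $\ve\to0$ and $\ve^2\Gamma\to0$. For almost every $t$ and fixed $j$, we
have $a_{n,\round{nt}+j}=a(t)$ once $n$ is large. So Lemma~\ref{lem:local},
applied to the scalar observable $a(t)\cdot f$, and dominated convergence give
the limit variance
\[
v(a)=\int_0^1a(t)\cdot\hat\sigma_t^2(f)\,a(t)\,\rd t .
\]
This is the variance of the Gaussian variable $\int_0^1a\cdot\rd\chi$. The
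rest of Sections~\ref{sec:regular} and~\ref{sec:finish} is unchanged. \qed

\subsection{Proof of Theorem~\ref{thm:general}}
Apart from the proof of Lemma~\ref{lem:admissible}(ii), the arguments above,
scalar or vector-valued, use only~\eqref{eq:freeze} and piecewise continuity
of $\gamma$. They apply equally along any subsequence of the integers $n$. It
therefore suffices to show that every subsequence has a further subsequence
along which \eqref{eq:freeze} holds for almost every $t$.

Let $d_*=\min(1,d_{C^1})$, fix $j\in\bZ$, and put $s=t+j/n$. If
$s,t\in[0,1]$, then
\[
d_*(T_{n,\round{nt}+j},\gamma_t)
\le d_*(T_{n,\round{ns}},\gamma_s)+d_*(\gamma_s,\gamma_t).
\]
Integrate over these $t$. By bounded convergence, the integrals of both terms
on the right tend to zero: for the first, change variables to $s$ and use the
hypothesis; for the second, use that $\gamma$ is continuous almost everywhere.
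Thus $T_{n,\round{nt}+j}\to\gamma_t$ in measure for each~$j$. A diagonal
argument gives a subsequence along which the convergence holds almost
everywhere, for all $j$ at once.

For Lemma~\ref{lem:admissible}(ii), discard in Section~\ref{sec:admissible}
the times $t$ within $(K+1)/n$ of an endpoint of a piece. They contribute
$O(K/n)$ to the last integral there. For all other $t$, the times $j/n$ with
$k-K<j\le k$ lie in the same piece as $t$, more than $1/n$ from its endpoints,
so the estimate is unchanged. \qed

\end{document}
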